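# When is the Auslander–Bass equivalence for bicomodules a pseudo-derived equivalence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a pseudo-dualizing complex of bicomodules, Positselski attached equivalences between derived categories of certain classes of comodules and contramodules. He left open whether these categories are Verdier quotients of the coderived and contraderived categories, as they are for rings. We prove that the comparison functors between them are always Verdier quotients, and we compute the kernels. We then characterize, by a uniform vanishing condition, when the derived categories of the Bass and Auslander classes are quotients of the coderived and contraderived categories. The condition can fail. We also answer Positselski's question whether these classes are closed under direct sums and products: no in general, yes under Roos-type axioms.

## 1. Introduction

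### Setting

Let $C,D$ be coalgebras over a field $k$. Let $\mathsf A$ be the category of left $C$-comodules and $\mathsf B$ that of left $D$-contramodules. Write $\odot$ for the contratensor product over $D$. A comodule $M$ is *quasi-finite* if $\operatorname{Hom}(X,M)$ is finite-dimensional for every finite-dimensional comodule $X$.

Throughout, $L$ is a *pseudo-dualizing complex* [P]. This is a complex of $C$-$D$-bicomodules, situated in degrees $[-d_1,d_2]$, such that:

- over each of $C$ and $D$, it is quasi-isomorphic to a bounded below complex of quasi-finite injective comodules;
- the homothety maps $C^*\to \operatorname{Ext}^*_{D^{op}}(L,L)$ and $D^{*op}\to\operatorname{Ext}^*_C(L,L)$ are bijective.

A *corresponding pair*, with parameters $l_1\ge d_1$ and $l_2\ge d_2$, consists of full subcategories $\mathsf E\subset\mathsf A$ and $\mathsf F\subset \mathsf B$ such that:

- **(I)** $\mathsf E$ contains the injectives and is closed under extensions and cokernels of monomorphisms;
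- **(II)** $\mathsf F$ contains the projectives and is closed under extensions and kernels of epimorphisms;
- **(III)** for $E\in \mathsf E$, the object $\mathbb R\mathrm{Hom}_C(L,E)$ is represented by a complex in $\mathsf F$ in degrees $[-l_2,l_1]$;
- **(IV)** for $F\in\mathsf F$, the object $L\odot^{\mathbb L}F$ is represented by a complex in $\mathsf E$ in degrees $[-l_1,l_2]$.

For given parameters there are a smallest pair $(\mathsf E_{\min},\mathsf F_{\min})$ and a largest pair $(\mathsf E_{\max},\mathsf F_{\max})$. The *Bass class* $\mathsf E_{\max}$ consists of the $E$ such that $\operatorname{Ext}_C^{>l_1}(L,E)=0$ and $L\odot^{\mathbb L}\mathbb R\mathrm{Hom}_C(L,E)\to E$ is invertible. The *Auslander class* $\mathsf F_{\max}$ is defined dually. Both are closed under direct summands.

### What was known

The main theorem of [P] (Theorem 5.2) gives $\mathbf D(\mathsf E)\simeq\mathbf D(\mathsf F)$ for every corresponding pair. Hence there is a diagram

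$$
\begin{array}{ccccccc}
\mathbf D^{co}(\mathsf A)&\to&\mathbf D(\mathsf E_{\min})&\to&\mathbf D(\mathsf E_{\max})&\to&\mathbf D(\mathsf A)\\
&&\|&&\|\\
\mathbf D^{ctr}(\mathsf B)&\to&\mathbf D(\mathsf F_{\min})&\to&\mathbf D(\mathsf F_{\max})&\to&\mathbf D(\mathsf B).
\end{array}\tag{1}
$$

Only the functors ending in the last column are shown there to be Verdier quotients.

A *pseudo-coderived* (*pseudo-contraderived*) category is a quotient of $\mathbf D^{co}$ (of $\mathbf D^{ctr}$) by a subcategory of acyclic complexes. A *pseudo-derived equivalence* is an equivalence between two such categories. If $\mathsf E$ is closed under direct sums, then $\mathbf D^{co}(\mathsf A)\to\mathbf D(\mathsf E)$ is a Verdier quotient. The dual holds if $\mathsf F$ is closed under products [PS, §4].

For bimodules over rings these closure properties hold, and they yield pseudo-derived equivalences [P1]. For coalgebras, [P, Remark 4.3] asks whether they hold, in order to strengthen (1), and [P] settles for a pair of t-structures. The analogous diagram for torsion modules over commutative rings appears in [P2]. I know of no later work on the coalgebra question.

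### Results

**Theorem A.** *Let $(\mathsf E_0,\mathsf F_0)\subset(\mathsf E,\mathsf F)$ be corresponding pairs. Then $\mathbf D(\mathsf E_0)\to\mathbf D(\mathsf E)$ and $\mathbf D(\mathsf F_0)\to\mathbf D(\mathsf F)$ are Verdier quotient functors. If $\mathsf E$ is closed under direct summands, their kernel is equivalent to $\mathbf D^b(\mathsf E)/\mathbf D^b(\mathsf E_0)$.*

In particular, the middle arrows of (1) are always Verdier quotients.

Applying $L\odot-$ to complexes of projectives and $\operatorname{Hom}_C(L,-)$ to complexes of injectives gives an adjoint pair
$$\Phi:\mathbf D^{ctr}(\mathsf B)\rightleftarrows\mathbf D^{co}(\mathsf A):\Psi,$$
with unit $\eta$ and counit $\varepsilon$. Let $K$ run over the finite-dimensional subcomplexes of bicomodules of $L$, and put
$$M_K=\mathbb R\mathrm{Hom}_C(K,L)\in\mathbf D^+(\text{comod-}D),\qquad N_K=\mathbb R\mathrm{Hom}_{D^{op}}(K,L)\in \mathbf D^+(\mathsf A).$$

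**Definition.** $L$ is *left uniform* if there is an integer $n$ with the following property: every $K$ lies in some $K'$ for which $\tau_{>n}M_{K'}\to\tau_{>n}M_K$ is zero in the derived category. It is *right uniform* if the same holds for $N_K$.

**Theorem B.**

1. *The following are equivalent:*
   - (a) *$\mathbf D^{ctr}(\mathsf B)\to\mathbf D(\mathsf F_{\max})$ is a Verdier quotient;*
   - (b) *$\mathbf D^{ctr}(\mathsf B)\to\mathbf D(\mathsf F)$ is a Verdier quotient for some corresponding pair;*
   - (c) *every $\varepsilon_J$ is a quasi-isomorphism;*
   - (d) *$L$ is right uniform.*
2. *The following are equivalent:*
   - (a) *$\mathbf D^{co}(\mathsf A)\to\mathbf D(\mathsf E_{\max})$ is a Verdier quotient;*
   - (b) *$\mathbf D^{co}(\mathsf A)\to\mathbf D(\mathsf E)$ is a Verdier quotient for some corresponding pair;*
   - (c) *every $\eta_P$ is a quasi-isomorphism.*

   *They hold if $L$ is left uniform. The converse is true when $\dim_kL$ is countable.*
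3. *If the conditions of both parts hold, then $\mathbf D(\mathsf E_{\max})\simeq\mathbf D(\mathsf F_{\max})$ is a pseudo-derived equivalence, induced by $\Phi$ and $\Psi$.*

I do not know whether countability can be dropped in part 2. It is unnecessary in the two-sided statement. Applying the theorem also to the opposite complex $L^{op}$ shows that *$L$ is left and right uniform if and only if both $L$ and $L^{op}$ give pseudo-derived equivalences as in part 3.*

Next consider Roos's axiom and its dual:

- $(R_{\mathsf A})$: there is $d$ such that the derived functors $R^j\prod$ of all products in $\mathsf A$ vanish for $j>d$;
- $(R_{\mathsf B})$: there is $d$ such that the derived functors $L_j\coprod$ of all coproducts in $\mathsf B$ vanish for $j>d$.

**Theorem C.**

1. *Under $(R_{\mathsf A})$, the class $\mathsf F_{\max}$ is closed under products, and the conditions of B(1) hold.*
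2. *Under $(R_{\mathsf B})$, the class $\mathsf E_{\max}$ is closed under direct sums, and the conditions of B(2) hold.*
3. *Under both, the two quotient functors of Theorem B have left and right adjoints, so they give recollements.*

For example, $(R_{\mathsf A})$ holds if $\mathsf A$ has enough projectives or finite global dimension. Also, $L$ is left uniform if it has finite injective dimension over $C$. So when $C$ has finite global dimension, B(3) applies to every $L$, whatever $D$ is.

**Theorem D.** *Over every field there are countable-dimensional examples of the following kinds.*

1. *$L=C=D$, the Bass class is not closed under countable sums, and the Auslander class is not closed under countable products, for any $l_1$.*
2. *$L$ is a single bicomodule that is neither left nor right uniform. No corresponding pair has $\mathsf E$ closed under sums or $\mathsf F$ closed under products. Moreover, no pseudo-derived equivalence between $\mathsf A$ and $\mathsf B$ lifts the functor $\mathbf D^{co}(\mathsf A)\to\mathbf D(\mathsf B)$ induced by $\Psi$.*
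3. *$L$ is left and right uniform, but $\mathbf D^{co}(\mathsf A)\to\mathbf D(\mathsf E_{\min})$ is not essentially surjective.*

The first example answers the question of [P] negatively. Its $L$ is left and right uniform, so Theorem B applies where the closure method fails. The other two examples show that Theorem B cannot be extended to all $L$ or to all pairs.

The kernel formula in Theorem A is modelled on Buchweitz's description of totally acyclic complexes and on [IK]. The use of infinite tensor products is inspired by [N3]. A failure of closure similar to D(1), for Gorenstein injective modules over a Noetherian ring without a dualizing complex, is given in [HLZ].

## 2. Preliminaries

We write $\sigma$ for stupid truncation and $\tau$ for canonical truncation. Verdier quotients are not assumed to have small Hom sets. If a class $\mathsf E$ satisfying (I) is closed under summands, a complex vanishes in $\mathbf D(\mathsf E)$ exactly when it is acyclic with cocycles in $\mathsf E$ [N1]. The same holds for $\mathsf F$.

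We use four groups of known facts.

**(F1)** [P3, P4] Injective comodules are the summands of the comodules $C\otimes V$. Projective contramodules are the summands of the contramodules $\operatorname{Hom}_k(D,V)$. Both classes are closed under products and coproducts. One has
$$\operatorname{Hom}_C(M,C\otimes V)=\operatorname{Hom}_k(M,V),\qquad N\odot\operatorname{Hom}_k(D,V)=N\otimes V.$$
The functor $D\odot-$ is an equivalence from projective contramodules to injective left $D$-comodules. For projective $P$ one has $N\odot P=N\,\square_D\,(D\odot P)$.

**(F2)** [P3, §§4.4, 5.5] Let $\mathbf I=\mathbf K(\mathsf A_{inj})$ and $\mathbf P=\mathbf K(\mathsf B_{proj})$ be the homotopy categories. Then $\mathbf I\simeq\mathbf D^{co}(\mathsf A)$ and $\mathbf P\simeq\mathbf D^{ctr}(\mathsf B)$, and we identify them.

The inclusion $\mathbf I\subset \mathbf K(\mathsf A)$ has a left adjoint $\mathbf i$, given by the direct sum totalization of the cobar resolution. The inclusion $\mathbf P\subset\mathbf K(\mathsf B)$ has a right adjoint $\mathbf p$. On bounded below, respectively bounded above, complexes these are the usual resolutions. Thus
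$$\Phi=\mathbf i(L\odot-),\qquad \Psi=\mathbf p\operatorname{Hom}_C(L,-).$$
The objects $\mathbf iX$ with $X$ finite-dimensional compactly generate $\mathbf I$. By (F1), $\mathbf P$ is compactly generated too.

**(F3)** [P, Lemma 4.2] The maps $\eta_P$ and $\varepsilon_J$ are quasi-isomorphisms for one-term complexes $P\in\mathbf P$ and $J\in\mathbf I$.

**(F4)** [P, §5] For a corresponding pair there are equivalences $\Theta:\mathbf D^{abs}(\mathsf E)\to\mathbf D^{abs}(\mathsf F)$ and $\Theta:\mathbf D(\mathsf E)\to\mathbf D(\mathsf F)$. They are compatible with each other and with inclusions of pairs. Here $\mathbf D^{abs}$ is the quotient of the homotopy category by the totalizations of short exact sequences of complexes.

The construction [P1, Appendix A] resolves each term of a complex by injectives, applies $\operatorname{Hom}_C(L,-)$, replaces each column by a quasi-isomorphic complex in $\mathsf F$ in degrees $[-l_2,l_1]$, and totalizes. The inverse is constructed dually. We need two features of this construction:

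- $\Theta^{\pm1}$ preserve boundedness on either side, and $\Theta$ takes complexes in degrees $\le0$ to complexes in degrees $\le l_1$.
- For $J\in\mathbf I$ no resolving is needed, so $\Theta J\cong\operatorname{Hom}_C(L,J)$ in $\mathbf D^{abs}(\mathsf B)$, naturally in $J$.

Counting degrees in (F2) gives
$$
\begin{aligned}
H^0\Phi\Psi J&=0\quad\text{if $J$ lies in degrees }<-d_1-d_2,\\
H^0\Psi\Phi P&=0\quad\text{if $P$ lies in degrees }>d_1+d_2.
\end{aligned}\tag{2}
$$

We also need the usual way-out argument.

**Lemma 1.** *Let $H\to H'$ be a morphism of cohomological functors on the homotopy category of an additive category. Suppose it is invertible on one-term complexes. Suppose also that, for some $N$, both functors vanish on complexes in degrees $>N$ and on complexes in degrees $<-N$. Then it is invertible.*

*Proof.* The stupid truncation triangles identify the values of both functors on $X$ with their values on the bounded complex $\sigma_{\geq -N-1}\sigma_{\leq N+1}X$. For bounded complexes use the five lemma. ∎

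## 3. A gluing lemma and the proof of Theorem A

Let $\mathsf E$ satisfy (I), and put $\mathbf S=\mathbf D(\mathsf E)$. Let $\mathbf S^+$, $\mathbf S^-$, $\mathbf S^b$ consist of the objects isomorphic to bounded below, bounded above, and bounded complexes.

A bounded below complex in $\mathsf E$ that is acyclic in $\mathsf A$ has cocycles in $\mathsf E$. So every $Y\in\mathbf S^+$ is isomorphic to a bounded below complex of injectives, and
$$\operatorname{Hom}_{\mathbf S}(X,Y)=\operatorname{Hom}_{\mathbf D(\mathsf A)}(X,Y)\qquad(X\in \mathbf S,\ Y\in\mathbf S^+).\tag{3}$$
In particular $\mathbf S^+\simeq\mathbf D^+(\mathsf A)$ and $\mathbf S^b\simeq\mathbf D^b(\mathsf E)$. The dual statements hold for classes satisfying (II).

**Lemma 2.** *Every morphism from $\mathbf S^+$ to $\mathbf S^-$ factors through $\mathbf S^b$.*

*Proof.* Let $X$ be bounded below and $Y$ bounded above. Represent the morphism as $X\to W\leftarrow Y$, where $W$ is the cone of a map from an exact complex of the exact category $\mathsf E$ to $Y$. The map $X\to W$ lands in $\sigma_{\ge r}W$ for $r\ll0$.

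In high degrees $W$ is exact with cocycles in $\mathsf E$. So for $n\gg0$, the complex $\tau_{\le n}\sigma_{\ge r}W$ is a bounded complex in $\mathsf E$, isomorphic to $\sigma_{\ge r}W$ in $\mathbf S$. ∎

Given a functor $w$, call an object $U$ *left good* if $w$ is bijective on $\operatorname{Hom}(U,Y)$ for all $Y$. Define *right good* dually.

**Lemma 3 (gluing).** *Let $\mathsf E_0\subset\mathsf E$ both satisfy (I), and let $w:\mathbf D(\mathsf E_0)\to\mathbf S$ be the induced functor. Suppose every object of $\mathbf S^-$ is isomorphic to $wU$ with $U$ left good. Then $w$ is a Verdier quotient.*

*Proof.* By (3), every object of $\mathbf S^+$ is isomorphic to the image of a right good object. Consider
$$\bar w:\mathbf Q=\mathbf D(\mathsf E_0)/\ker w\to\mathbf S.$$
This functor reflects isomorphisms. Left (right) good objects are left (right) orthogonal to $\ker w$, so they remain good for $\bar w$.

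Suppose $\bar wX\in\mathbf S^-$. An isomorphism $\bar wU\to\bar wX$ with $U$ left good lifts to an isomorphism in $\mathbf Q$. Hence $X$ is left good for $\bar w$. Likewise $X$ is right good if $\bar wX\in\mathbf S^+$. In particular, every object of $\mathbf S^b$ lifts to an object that is both left and right good.

For a complex $X$ put $X^+=\sigma_{\ge0}X$ and $X^-=\sigma_{<0}X$. By Lemma 2 and the previous paragraph, $\bar w$ is surjective on $\operatorname{Hom}(X^+,Y^-)$. Now apply the four lemma successively to
$$\operatorname{Hom}(X^+,Y^+)\to \operatorname{Hom}(X^+,Y)\to \operatorname{Hom}(X^+,Y^-)\to \operatorname{Hom}(X^+,Y^+[1]),$$
$$\operatorname{Hom}(X^-,Y)\to \operatorname{Hom}(X,Y)\to \operatorname{Hom}(X^+,Y)\to \operatorname{Hom}(X^-[-1],Y).$$
In each row $\bar w$ is bijective on the two outer terms. It follows that $\bar w$ is full.

Suppose $\bar w(f)=0$ for $f:X\to Y$, and let $g:Y\to\operatorname{cone}f$ be the canonical map. Then $\bar w(g)$ has a retraction, which lifts to some $r$. The map $rg$ is invertible, so $f=0$. Thus $\bar w$ is faithful.

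Its essential image is triangulated and contains $\mathbf S^+$ and $\mathbf S^-$, so it is all of $\mathbf S$. ∎

**Proof of Theorem A.** By (F4) we may identify the two functors with a single functor $w:\mathbf S_0\to\mathbf S$. The subcategories $\mathbf S^\pm$ and $\mathbf S_0^\pm$ can be computed on either side. By the dual of (3), bounded above complexes of projective contramodules are left good, and they represent all of $\mathbf S_0^-$ and $\mathbf S^-$. So Lemma 3 applies.

Let $\mathbf N=\ker w$. It is right orthogonal to $\mathbf S_0^-$, so $\mathbf N\to\mathbf S_0/\mathbf S_0^-$ is fully faithful.

By Lemma 2, every object of $\mathbf S_0^+\cap\mathbf S_0^-$ is a summand of an object of $\mathbf S_0^b$. The factorization in Lemma 2 is the standard criterion [Kr, Lemma 4.7.1] for
$$\mathbf S_0^+/\mathbf S_0^b\to\mathbf S_0/\mathbf S_0^-$$
to be fully faithful. Stupid truncation shows that this functor is essentially surjective. We obtain a fully faithful functor
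$$\mathbf N\to\mathbf D^+(\mathsf A)/\mathbf D^b(\mathsf E_0),\qquad X\mapsto\sigma_{\ge0}X\cong Z^0X.$$

If $\mathsf E$ is closed under summands, then $Z^0X\in\mathsf E$. So the image lies in the full subcategory $\mathbf D^b(\mathsf E)/\mathbf D^b(\mathsf E_0)$.

Conversely, let $B\in\mathbf S^b$. Choose $U\in\mathbf S_0^-$ and $V\in\mathbf S_0^+$ with $wU\cong B\cong wV$, and lift this isomorphism to a map $U\to V$. Its cone lies in $\mathbf N$ and is isomorphic to $V$ modulo $\mathbf S_0^-$. Hence $B$ is in the essential image. ∎

## 4. Verdier quotients and the adjunction maps

Fix a corresponding pair and identify $\mathbf S=\mathbf D(\mathsf E)=\mathbf D(\mathsf F)$. The inclusions induce functors
$$u:\mathbf I\to\mathbf S,\quad v:\mathbf P\to\mathbf S,\quad a:\mathbf S\to\mathbf D(\mathsf A),\quad b:\mathbf S\to\mathbf D(\mathsf B).$$
For $f:\Phi P\to J$, write $f^\sharp:P\to\Psi J$ for its adjoint.

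**Lemma 4.** *There is a map*
$$\beta:\operatorname{Hom}_{\mathbf I}(\Phi P,J)\to\operatorname{Hom}_{\mathbf S}(vP,uJ),$$
*natural in $P\in\mathbf P$ and $J\in\mathbf I$, with these properties.*

1. *It is bijective if $P$ is bounded above or $J$ is bounded below.*
2. *$a\beta(f)$ is invertible if and only if $f$ is a quasi-isomorphism.*
3. *$b\beta(f)$ is invertible if and only if $f^\sharp$ is a quasi-isomorphism.*
4. *$buJ=0$ if and only if $\Psi J$ is acyclic, and $avP=0$ if and only if $\Phi P$ is acyclic.*

*Proof.* Complexes of projectives are left orthogonal to totalizations of short exact sequences. So (F4) gives
$$\operatorname{Hom}_{\mathbf I}(\Phi P,J)=\operatorname{Hom}_{\mathbf K(\mathsf B)}(P,\operatorname{Hom}_C(L,J))=\operatorname{Hom}_{\mathbf D^{abs}(\mathsf F)}(P,\Theta J).$$
Define $\beta$ by passing to $\mathbf D(\mathsf F)$. This is bijective for bounded above $P$. Under $\Theta^{-1}$ it becomes
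$$\operatorname{Hom}_{\mathbf D^{abs}(\mathsf E)}(\Theta^{-1}P,J)\to\operatorname{Hom}_{\mathbf D(\mathsf E)}(\Theta^{-1}P,J),$$
which is bijective for bounded below $J$. This proves part 1.

Take $I=C[n]$. By part 1 and naturality, the map
$$\beta(f)^*:\operatorname{Hom}_{\mathbf S}(uJ,uI)\to\operatorname{Hom}_{\mathbf S}(vP,uI)$$
is identified with $f^*:\operatorname{Hom}_{\mathbf I}(J,I)\to\operatorname{Hom}_{\mathbf I}(\Phi P,I)$. By (3), we have $\operatorname{Hom}_{\mathbf S}(X,uI)=H^{-n}(aX)^*$ for every $X$. This gives part 2 and the second half of part 4. The rest follows dually, by testing with maps from $D^*[n]$. ∎

**Lemma 5.** *For the largest pair, $aX=0$ and $bX=0$ imply $X=0$.*

*Proof.* Represent $X$ by a complex in $\mathsf E_{\max}$. It is acyclic in $\mathsf A$. Put $Z=Z^0X$. Both $a$ and $b$ invert the connecting map
$$(\sigma_{<0}X)[-1]\to\sigma_{\ge0}X.$$
Its target is isomorphic to $uJ$, where $J$ is an injective resolution of $Z$. By (F4), its source is isomorphic to $vP$ with $P$ in degrees $\le l_1$. By Lemma 4 the map is $\beta(f)$, where both $f$ and $f^\sharp$ are quasi-isomorphisms.

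Thus $P$ is a projective resolution of $\mathbb R\mathrm{Hom}_C(L,Z)$, so $\operatorname{Ext}^{>l_1}_C(L,Z)=0$. Moreover, $f$ represents the adjunction map $L\odot^{\mathbb L}\mathbb R\mathrm{Hom}_C(L,Z)\to Z$. Hence $Z\in\mathsf E_{\max}$. The same argument applies to all cocycles of $X$, so $X=0$. ∎

**Proof of (a)⇔(b)⇔(c) in Theorem B, and of B(3).** We treat part 2. Part 1 is dual, using the dual of Lemma 3.

Put $\alpha_P=\beta(\mathrm{id}_{\Phi P}):vP\to u\Phi P$. By Lemma 4, $a\alpha_P$ is always invertible, and $b\alpha_P$ is invertible exactly when $\eta_P$ is a quasi-isomorphism. For bounded above $P$, the composite
$$\operatorname{Hom}_{\mathbf I}(\Phi P,J)\xrightarrow{u}\operatorname{Hom}_{\mathbf S}(u\Phi P,uJ)\xrightarrow{\alpha_P^*}\operatorname{Hom}_{\mathbf S}(vP,uJ)\tag{4}$$
is the bijection $\beta$.

(a)⇒(b) is trivial.

(b)⇒(c). Let $P$ be bounded above. By (4), $\Phi P$ is left orthogonal to $\ker u$. Since $u$ is a Verdier quotient, the first arrow of (4) is bijective, and hence so is the second. Since $u$ is essentially surjective, Yoneda's lemma shows that $\alpha_P$ is invertible. So $\eta_P$ is a quasi-isomorphism.

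For arbitrary $P$, (2) identifies $H^j(\eta_P)$ with $H^j(\eta_{\sigma_{\le N}P})$ for $N\gg j$. This proves (c).

(c)⇒(a). Take the largest pair. Lemma 5, applied to the cone of $\alpha_P$, shows that $\alpha:v\to u\Phi$ is an isomorphism. By (4), $\Phi P$ is left good for $u$ whenever $P$ is bounded above. The corresponding objects $u\Phi P\cong vP$ exhaust $\mathbf S^-$. Apply Lemma 3 with $\mathsf E_0=\mathsf A_{inj}$.

Finally, we have shown that $u\Phi\cong v$ under the conditions of part 2. Dually, $v\Psi\cong u$ under those of part 1. This is B(3). ∎

**Remark 6.** Suppose that some category $\mathbf S$ is both a pseudo-coderived category of $\mathsf A$ and a pseudo-contraderived category of $\mathsf B$. Let $u,v,b$ be the resulting functors, and suppose $bu\cong\operatorname{Hom}_C(L,-)$.

For bounded above $P$, the functor $b$ gives a bijection $\operatorname{Hom}_{\mathbf S}(vP,uJ)\cong\operatorname{Hom}_{\mathbf P}(P,\Psi J)$, natural in $J$. Use this bijection in place of $\beta$, so that $b\alpha_P=\eta_P$. The proof of (b)⇒(c) then shows that every $\eta_P$ is a quasi-isomorphism.

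## 5. Uniformity

For a finite-dimensional complex $X$ of right $D$-comodules, define $Q_X\in\mathbf P$ by requiring $D\odot Q_X$ to be an injective resolution of $X^*$. We have $X\,\square_D-=\operatorname{Hom}_D(X^*,-)$ and $-\,\square_D\,X^*=\operatorname{Hom}_{D^{op}}(X,-)$. So (F1) gives natural isomorphisms
$$H^0(X\odot P)=\operatorname{Hom}_{\mathbf P}(Q_X,P),\qquad N\odot Q_X\cong\mathbb R\mathrm{Hom}_{D^{op}}(X,N),\tag{5}$$
for $P\in\mathbf P$ and bounded below $N$. In particular $\Phi Q_K\cong \mathbf iN_K$.

### The counit: (c)⇔(d) in Theorem B(1)

The complex $L$ is the directed union of the $K$. Therefore (5) and adjunction give
$$H^0\Phi\Psi J=\varinjlim_K H^0(K\odot\Psi J)=\varinjlim_K\operatorname{Hom}_{\mathbf I}(\mathbf iN_K,J).\tag{6}$$

Assume (c). Fix $K$ and take $J=\mathbf i\tau_{>0}N_K$. Then $H^0J=0$, so the canonical map $\mathbf iN_K\to J$ dies in the colimit (6). Thus $N_{K'}\to\tau_{>0}N_K$ is zero for some $K'$. Equivalently, $\tau_{>0}N_{K'}\to\tau_{>0}N_K$ is zero. This is (d) with $n=0$.

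Assume (d). For every $K$, some transition map $N_{K'}\to N_K$ factors through $\tau_{\le n}N_K$. So (6) vanishes when $J$ lies in degrees $>n$. By (2), (F3) and Lemma 1, the map $H^0(\varepsilon_J)$ is invertible for all $J$. This is (c). ∎

### The unit

An inverse system is *pro-zero* if every term receives a zero transition map. For an inverse system of complexes $Y_\lambda$ over a directed set, let $\operatorname{holim}Y_\lambda$ be the product totalization of the standard bicomplex whose $s$-th column is $\prod_{\lambda_0\le\dots\le\lambda_s}Y_{\lambda_0}$.

**Lemma 7.**

1. *Let $X=\varinjlim X_\lambda$ be a directed colimit of complexes of comodules, and let $J$ be a complex of injectives. Then $\operatorname{Hom}(X,J)\to\operatorname{holim}\operatorname{Hom}(X_\lambda,J)$ is a quasi-isomorphism.*
2. *If each system $H^t(Y_\lambda)$ is pro-zero, then $\operatorname{holim}Y_\lambda$ is acyclic.*

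*Proof.* 1. The target is $\operatorname{Hom}(B,J)$, where $B$ is the direct sum totalization of the bar complex of the system. The cone $W$ of $B\to X$ is the directed colimit of the analogous cones $W_\mu$ for the subsystems $\{\lambda\le\mu\}$. These are contractible.

The cobar model of $\mathbf i$ commutes with directed colimits. So for finite-dimensional $Y$, the complex $\operatorname{Hom}(Y,\mathbf iW)=\varinjlim\operatorname{Hom}(Y,\mathbf iW_\mu)$ is acyclic. By compact generation $\mathbf iW=0$, and hence $\operatorname{Hom}(W,J)$ is acyclic.

2. All derived limits of a pro-zero system vanish. So a cocycle supported in columns $\ge s$ can be moved into columns $\ge s+1$ by subtracting the coboundary of a cochain supported in columns $\ge s-1$. The sum of the successive corrections converges in the product. ∎

Choose a bounded below resolution $L\to\tilde L$ by bicomodules of the form $C\otimes V\otimes D$, and take $M_K=\operatorname{Hom}_C(K,\tilde L)$. Totalizing contratensor products by direct sums, we have
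$$\Phi P=\tilde L\odot P,\qquad\operatorname{Hom}_C(K,\Phi P)=M_K\odot P.$$
Indeed, $\tilde L\odot P$ has injective terms, and $-\odot P$ takes the coacyclic cone of $L\to \tilde L$ to a coacyclic complex. The second identity can be checked on free contramodules.

Let $D_K\subset D$ be the smallest subcoalgebra over which $K$ is a complex of right comodules. It is finite-dimensional. Also $\bigcup D_K=D$, because $D^*$ acts faithfully on $L$. Homotheties give compatible maps $D_K^*\to M_K$. Let $Z_K$ be their cones.

The unit $P\to\operatorname{Hom}_C(L,\Phi P)$ is the inverse limit of the maps
$$\operatorname{Hom}_D(D_K,D\odot P)=D_K^*\odot P\to M_K\odot P=\operatorname{Hom}_C(K,\Phi P).$$
Applying Lemma 7(1) over $D$ and over $C$, we obtain quasi-isomorphisms
$$\operatorname{cone}(\eta_P)\simeq\varprojlim_K (Z_K\odot P)\simeq\operatorname{holim}_K(Z_K\odot P).\tag{7}$$

The complexes $Z_K$ are uniformly bounded below. By quasi-finiteness, each $H^t(Z_K)$ is finite-dimensional.

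**Left uniformity implies (c) in B(2).** For $P=D^*$, the complex (7) is acyclic by (F3). Inverse systems of finite-dimensional spaces have no higher derived limits, so $\varprojlim H^t(Z_K)=0$ for every $t$. By finite-dimensionality again, each system $H^t(Z_K)$ is pro-zero.

Now let $P$ be arbitrary. The functor $-\odot P$ preserves acyclicity of bounded below complexes, so it is defined on $\mathbf D^+(\text{comod-}D)$. We may take $n\ge0$ in the definition of uniformity. Then $\tau_{>n}Z_K\cong\tau_{>n}M_K$ is a pro-zero system in this derived category. The system $\tau_{\le n}Z_K$ is a finite extension of the pro-zero systems $H^t(Z_K)[-t]$.

Pro-zero systems of vector spaces are closed under subquotients and extensions. Hence $H^j(Z_K\odot P)$ is pro-zero for every $j$. By Lemma 7(2), the complex (7) is acyclic. ∎

**The converse in countable dimension.** Assume (c). Choose a cofinal chain $K_m$ and write $Z_m=Z_{K_m}$. The tower of complexes $Z_m\odot P$ has surjective transition maps and acyclic limit. By Milnor's exact sequence, both $\varprojlim$ and $\varprojlim^1$ vanish on the tower
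$$V_m(P)=H^0(Z_m\odot P).$$
This holds for every $P$, and $V_m$ preserves coproducts. Therefore $\varprojlim^1V_m(P)^{(\mathbb N)}=0$. By Emmanouil's theorem [Em], this vanishing is equivalent to the Mittag-Leffler condition for $V_m(P)$. A Mittag-Leffler tower with zero limit is pro-zero.

Take $P=\coprod_XQ_X$, where $X$ runs over the isomorphism classes of finite-dimensional complexes. By (5), for every $m$ there is $m'$ such that $Z_{m'}\to Z_m$ kills all derived category morphisms from such $X$. Choose $m''$ for $m'$ in the same way.

Each $\tau_{\le j}Z_{m''}$ has finite-dimensional total cohomology, so it is quasi-isomorphic to a finite-dimensional complex. Consider the telescope triangle
$$\bigoplus_{j\geq0}\tau_{\le j}Z_{m''}\to\bigoplus_{j\geq0}\tau_{\le j}Z_{m''}\to Z_{m''}\to\bigoplus_{j\geq0}\tau_{\le j}Z_{m''}[1].$$
By the choice of $m''$, the map $Z_{m''}\to Z_{m'}$ factors through the last term. By the choice of $m'$, its composite with $Z_{m'}\to Z_m$ is then zero. Applying $\tau_{>0}$ shows that $L$ is left uniform. This completes the proof of Theorem B. ∎

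## 6. Proof of Theorem C

Let $q:\mathbf I\to\mathbf D(\mathsf A)$ and $q':\mathbf P\to\mathbf D(\mathsf B)$ be the canonical Verdier quotient functors.

**Part 1.** Suppose that complexes of injectives $J_s$ are exact in degrees $\ge m$. Then for $j\geq1$,
$$H^{m-1+j}\Big(\prod J_s\Big)=R^j\prod Z^{m-1}(J_s).$$
So their product is exact in degrees $\ge m+d$. In particular $\ker q$ is closed under products, and $q$ preserves products.

We claim that $q\Phi$ preserves products. Apply Lemma 1 to the map
$$H^0\Phi\Big(\prod P_s\Big)\to H^0\prod\Phi P_s,$$
viewed on the homotopy category of families of projectives. The vanishing hypotheses follow from counting degrees and the previous paragraph.

For one-term families we may assume $P_s=\operatorname{Hom}_k(D,V_s)$. Let $J$ be a quasi-finite injective resolution of $L$ over $C$. The comparison map is $J\otimes\prod V_s\to\prod(J\otimes V_s)$. It is an isomorphism, as one sees by applying $\operatorname{Hom}_C(X,-)$ for finite-dimensional $X$. This proves the claim.

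The functor $\Psi$ preserves products. Consequently the $J$ for which $\varepsilon_J$ is a quasi-isomorphism form a triangulated subcategory closed under products. It contains the bounded complexes by (F3). It contains every bounded below complex $J$, which is the homotopy limit of the $\sigma_{\le m}J$. By (2) it contains all complexes. So the conditions of B(1) hold.

Now let $F_s\in\mathsf F_{\max}$. A product of projective resolutions of the $F_s$ is a projective resolution of $\prod F_s$. By the claim, $L\odot^{\mathbb L}\prod F_s$ is the product of the $L\odot^{\mathbb L}F_s$ in $\mathbf D(\mathsf A)$. The subcategory $\mathbf D^{\ge-l_1}(\mathsf A)$ is closed under products, and $\mathbb R\mathrm{Hom}_C(L,-)$ preserves them. Hence $\prod F_s\in\mathsf F_{\max}$.

**Part 2.** The dual argument shows that $q'$ and $q'\Psi$ preserve coproducts, and yields the conclusions. Only the check on one-term families differs. We need
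$$\coprod\operatorname{Hom}_k(I,V_s)\to\operatorname{Hom}_k\Big(I,\bigoplus V_s\Big)$$
to be invertible for a quasi-finite injective right $D$-comodule $I$. Both sides are projective, so it suffices to check this after applying $D\odot-$. It then follows from the isomorphism $D\odot\operatorname{Hom}_k(I,V)\cong(D\odot I^*)\otimes V$ of [P, Proposition 3.8(c)].

**Part 3.** By Lemmas 4 and 5,
$$\ker u=\ker q\cap\ker q'\Psi,\qquad\ker v=\ker q\Phi\cap\ker q'.$$
All four functors on the right preserve products and coproducts. Hence so do the Verdier quotient functors $u$ and $v$.

Compactly generated categories satisfy Brown representability and its dual [N2, Ch. 8]. So it remains only to show that $\mathbf S$ has small Hom sets.

By dual Brown representability, $q$ has a left adjoint $\ell$. Shifts of finite-dimensional comodules detect nonzero objects of $\mathbf D(\mathsf A)$, because every cocycle lies in a finite-dimensional comodule of cocycles. Therefore $\ker u$ is the right orthogonal of the set of objects $\ell X[n]$ and $\Phi D^*[n]$, with $X$ finite-dimensional and $n\in\mathbb Z$. By Bousfield localization [Kr], $\mathbf I/\ker u$ is equivalent to the localizing subcategory generated by this set. So it has small Hom sets. ∎

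## 7. Proof of Theorem D

### Example 1

Let $C$ be the coalgebra dual to the pseudocompact algebra
$$R=\varprojlim_m k[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2),$$
and take $L=D=C$. Every element of $C$ is killed by almost all $x_j$.

Both $C$ and $R$ are free over $k[x_j]/(x_j^2)$. So the doubly infinite complexes
$$J_j=(\cdots\to C\xrightarrow{x_j}C\to\cdots),\qquad P_j=(\cdots\to R\xrightarrow{x_j}R\to\cdots)$$
are acyclic. Moreover $\Psi J_j=P_j$ and $\Phi P_j=J_j$. By Lemmas 4 and 5, their cocycles $E_j$ and $F_j$ lie in the Bass and Auslander classes, for every $l_1\ge0$.

The space $\operatorname{Hom}_C(C,\bigoplus_jC)$ consists of the families $(r_j)$ in $R$ such that each $c\in C$ is killed by almost all $r_j$. The family $(x_j)$ is a cocycle of $\operatorname{Hom}_C(C,\bigoplus J_j)$ in every degree. It is not a coboundary, because $x_j=x_jr_j$ forces $r_j$ to be a unit. Hence $\operatorname{Ext}^n_C(C,\bigoplus E_j)\ne0$ for all $n\ge1$. So $\bigoplus E_j$ lies in no Bass class.

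The space $C\odot\prod_jR=C\otimes k^{\mathbb N}$ consists of the families $(c_j)$ spanning a finite-dimensional subspace of $C$. Let $g\in C$ be the group-like element. The constant family $(g)$ is a cocycle of $C\odot\prod P_j$ in every degree. It is not of the form $(x_jc_j)$, because almost all $x_j$ kill any given finite-dimensional subspace. Hence $C\odot^{\mathbb L}\prod F_j$ has cohomology in all negative degrees. So $\prod F_j$ lies in no Auslander class. ∎

### Example 2

**The factors.** For $n\ge1$, let $A_n$ be the radical square zero algebra of a linear quiver with $2n+2$ vertices. It has a basis of orthogonal idempotents $e_0,\dots,e_{2n+1}$ and arrows $a_j=e_ja_je_{j+1}$ for $0\le j\le2n$.

Let $\omega_n=a_n$ be the middle arrow. It spans a sub-bimodule, so there are characters $\chi_n,\chi'_n:A_n\to k$ with
$$x\omega_n=\chi_n(x)\omega_n,\qquad\omega_nx=\chi_n'(x)\omega_n.$$
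Reflecting the quiver gives an anti-automorphism that fixes $\omega_n$ and exchanges $\chi_n$ and $\chi'_n$.

The left module $k\omega_n$ has the projective resolution $0\to A_ne_0\to\dots\to A_ne_n$. Applying $\operatorname{Hom}_{A_n}(-,A_n)$ gives
$$e_nA_n\to e_{n-1}A_n\to\dots\to e_0A_n.$$
Here $e_jA_n$ has basis $e_j,a_j$, and the differential sends $e_{j+1}\mapsto a_j$ and $a_{j+1}\mapsto0$. Hence
$$\operatorname{Ext}^*_{A_n}(k\omega_n,A_n)=k\cdot1\oplus k\cdot\xi_n,\qquad\deg\xi_n=n,\tag{8}$$
where $1$ denotes the inclusion.

**The bicomodule.** Put $R_m=A_1\otimes\dots\otimes A_m$, with $R_0=k$. Let $C$ be the union of the coalgebras $R_m^*$ along the duals of the maps $\mathrm{id}\otimes\chi_{m+1}:R_{m+1}\to R_m$. Define $D$ in the same way using $\chi'_{m+1}$. We use the convention that left $R_m^*$-comodules are left $R_m$-modules.

Let $K_m$ be the regular bimodule $R_m$, viewed as a $C$-$D$-bicomodule. The maps $K_m\to K_{m+1}$ given by $x\mapsto x\otimes\omega_{m+1}$ are embeddings of bicomodules. Put $L=\bigcup K_m$.

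Let $X$ be a finite-dimensional left $R_m$-module. The cobar complex computing $\operatorname{Ext}^*_C(X,L)$ is the union of those computing $\operatorname{Ext}^*_{R_r}(X,R_r)$ for $r\ge m$. As an $R_r$-module, $X$ is $X\otimes k\omega_{m+1}\otimes\dots\otimes k\omega_r$. So the Künneth formula and (8) give
$$\operatorname{Ext}^*_C(X,L)=\operatorname{Ext}^*_{R_m}(X,R_m)\otimes\bigotimes_{n>m}(k\cdot1\oplus k\cdot\xi_n),\tag{9}$$
naturally in $X$. The infinite tensor product is spanned by tensors with almost all factors equal to $1$.

**$L$ is pseudo-dualizing.** Since $\deg\xi_n=n$, the space (9) is finite-dimensional in each degree. Every simple $C$-comodule is a module over some $R_m$. Taking $X$ simple therefore shows that the minimal injective resolution of $L$ over $C$ has quasi-finite terms.

Taking $X=K_m$ gives $\operatorname{Hom}_C(K_m,L)=R_m$, acting by right multiplication, and $\operatorname{Ext}^t_C(K_m,L)=0$ for $0<t\le m$. By Milnor's sequence and finite-dimensionality,
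$$\operatorname{Ext}_C^t(L,L)=\varprojlim_m\operatorname{Ext}_C^t(K_m,L).$$
This is zero for $t>0$. For $t=0$ it is $D^*$, via the homothety map. The anti-automorphisms give both conditions on the other side.

**$L$ is not uniform.** By (9), the class $\mathrm{id}\otimes\xi_{m+1}\in\operatorname{Ext}_C^{m+1}(K_m,L)$ restricts to the nonzero class
$$(K_0\hookrightarrow K_m)\otimes\xi_{m+1}\in\operatorname{Ext}_C^{m+1}(K_0,L).$$
So $\tau_{>n}M_{K_m}\to\tau_{>n}M_{K_0}$ is nonzero whenever $m\ge n$. The $K_m$ are cofinal, so $L$ is not left uniform. By symmetry it is not right uniform.

By Theorem B, neither $\mathbf D^{co}(\mathsf A)\to\mathbf D(\mathsf E)$ nor $\mathbf D^{ctr}(\mathsf B)\to\mathbf D(\mathsf F)$ is a Verdier quotient, for any corresponding pair. By [PS, §4], no $\mathsf E$ is closed under sums and no $\mathsf F$ is closed under products. The last assertion of D(2) follows from Remark 6. ∎

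### Example 3

With the same algebras, take $C=D=\bigoplus A_n^*$, $L=\bigoplus A_n$, and $l_1=l_2=0$. Both $\mathsf A$ and $\mathsf B$ are the category of families $(X_n)$ of left $A_n$-modules. The functors $\operatorname{Hom}_C(L,-)$ and $L\odot-$ become the identity. The bicomodule $L$ is pseudo-dualizing, as one checks block by block. It is left and right uniform, because its finite partial sums are projective on both sides.

An $A_n$-module is a complex of vector spaces indexed by the vertices of the quiver. Let $\mathsf E$ consist of the families for which there is an $r$ such that every $X_n$ is exact at all vertices $j$ with $r\le j\le 2n+1-r$.

This class contains the projectives and injectives, and it is closed under summands. By the long exact homology sequence, it has the two-out-of-three property for short exact sequences. So $(\mathsf E,\mathsf E)$ is a corresponding pair. The family $(k\omega_n)$ does not belong to $\mathsf E$.

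Splice a projective and an injective resolution of $(k\omega_n)$. By (I) and (IV), the result is a complex in $\mathsf E_{\min}$. It is acyclic in $\mathsf A$. It has a cocycle outside $\mathsf E$, so it is nonzero in $\mathbf D(\mathsf E)$, and hence in $\mathbf D(\mathsf E_{\min})$.

On the other hand, each $A_n$ has finite global dimension, so every acyclic complex of injectives in $\mathsf A$ is contractible. The spliced complex is therefore not in the essential image of $\mathbf I\to\mathbf D(\mathsf E_{\min})$. ∎
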